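# A one-estimate proof of the functional central limit theorem for general Brownian motion on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erhard, Franco, Jara and Pimenta proved that random walks on the half-line, slowed down and killed at the origin, converge to Feller's general Brownian motions, with rates in most regimes. We give a short proof that treats all regimes at once. The generators of the walk and of its limit may differ by a large amount at the origin, but the walk spends correspondingly little time there, as one sees by applying its generator to $e^{-x}$. The proof needs no correction operators, transition densities, generating functions or martingale problems. It recovers all their rates, improves some, and gives rates in the remaining regimes.

## 1. Setting and result

All functions vanish at the cemetery state $\Delta$ unless stated otherwise, and $\|\cdot\|$ is the supremum norm.

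**The walk.** Let $h=1/n$, $G_n=\{0,h,2h,\dots\}$ and $a_n,b_n\ge0$. The *boundary random walk* $X_n$ on $G_n\cup\{\Delta\}$ has semigroup $T_n$ and bounded generator

$$
L_nf(x)=\frac{f(x+h)-2f(x)+f(x-h)}{2h^2}\quad(x>0),
\qquad
L_nf(0)=-a_nf(0)+b_n\frac{f(h)-f(0)}h .
$$

The walk of Erhard, Franco, Jara and Pimenta [1] is the case

$$
a_n=An^{2-\alpha},\qquad b_n=Bn^{1-\beta},\qquad A,B\ge0,\quad \alpha,\beta\in[0,\infty],
\tag{1}
$$

with the convention $n^{-\infty}=0$.

**The limit.** Let $c=(c_1,c_2,c_3)$ be a probability vector, and put

$$
Jf=\big(f(0),\,-f'(0),\,\tfrac12f''(0)\big).
$$

If $c_1\ne1$, the *general Brownian motion* $X$ with parameter $c$ is the Feller process on $S=[0,\infty)$ with generator $Lf=\frac12f''$ on the domain

$$
D(L)=\{f\in C^2[0,\infty):\ f,f''\in C_0[0,\infty),\ c\cdot Jf=0\};
$$

see [2, Theorem 6.2].

If $c_1=1$ (the *killed case*), $X$ is Brownian motion on $S=(0,\infty)$ killed at the origin. The boundary condition is then $f(0)=f''(0)=0$, and we extend functions in $C_0(S)$ by $f(0)=0$.

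In both cases $T$ denotes the semigroup of $X$, and $S_\Delta=S\cup\{\Delta\}$ is the one-point compactification of $S$. As in [1], the walk is shifted in the killed case so that it takes values in $S_\Delta$:

$$
Y_n=X_n\ \text{ if }c_1\neq1,\qquad Y_n=X_n+h\ \text{ if }c_1=1\qquad(\Delta+h=\Delta).
$$

**The metric.** For $f\in D(L^2)$ let

$$
N(f)=2\|f\|+\|Lf\|+\|L^2f\|.
$$

Rates in [1] are measured in the following metric for vague convergence:

$$
\mathbf d(\mu,\nu)=\sum_{k\ge0,\,j\ge1}2^{-k-j}\Big(\Big|\int f_{k,j}\,d\mu-\int f_{k,j}\,d\nu\Big|\wedge1\Big).
$$

Here $f_{k,j}\in D(L^2)$, the uniform limits $f_k=\lim_j f_{k,j}$ span a dense subspace of $C_0(S)$, and

$$
K=\sum_{k,j}2^{-k-j}N(f_{k,j})<\infty .
$$

These are conditions (G2) and (G3) of [1]. Our result holds for every such family, including the one chosen in [1] (see Appendix B).

Such families are easy to produce. Take functions $f_k$ of norm one with dense span, put $U_j=j(j-L)^{-1}$, and set $f_{k,j}=U_j^2f_k$. Since $\|U_j\|\le1$, $LU_j=j(U_j-I)$ and $U_j\to I$ strongly, we have $f_{k,j}\to f_k$ and $N(f_{k,j})\le8j^2$. This also shows that $D(L^2)$ is dense in $C_0(S)$.

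**The result.** We attach to the walk its own probability vector $c^n$ and measure its discrepancy from the limit:

$$
\sigma_n=a_n+b_n+1,\qquad c^n=\frac{(a_n,b_n,1)}{\sigma_n},\qquad
\delta_n=\begin{cases}|c^n-c|_1,&c_1\ne1,\\ b_n/\sigma_n,&c_1=1.\end{cases}
$$

**Theorem.** *Let $a_n,b_n\ge0$ and the probability vector $c$ be arbitrary.*

*(a) Start $X_n$ at $x\in G_n$ and $X$ at $u\in S$, where $|x-u|\le1/n$. For all $t\ge0$ and $f\in D(L^2)$,*

$$
\big|\mathbb Ef(Y_n(t))-\mathbb Ef(X(t))\big|\le(3t+4)\Big(\delta_n+\frac1n\Big)N(f).
\tag{2}
$$

*Consequently the laws $\mu_n$ of $Y_n(t)$ and $\mu$ of $X(t)$ satisfy*

$$
\mathbf d(\mu_n,\mu)\le K(3t+4)\Big(\delta_n+\frac1n\Big).
$$

*(b) If $\delta_n\to0$, $X(0)=u\in S$ and $X_n(0)=\lfloor un\rfloor/n$, then $Y_n\Rightarrow X$ in the Skorokhod space $D_{S_\Delta}[0,\infty)$.*

Substituting (1) gives the functional central limit theorem [1, Theorem 2.11] with all its rates, and its killed version [1, Theorem 2.12]. Section 3 lists the resulting statements.

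### Previous proofs

The proof in [1] first establishes a quantitative Trotter–Kato theorem involving correction operators. It then treats six regimes and two killed subcases separately, with different correctors in the elastic, reflected and killed regimes. The rates also use a Lipschitz property of the limiting semigroups, which is checked from their explicit transition kernels and a coupling.

Arroyave, Barros and Pimenta [3] gave a second proof, for the discrete-time walk, without rates and without the killed case. They bound the local time at the origin using a renewal equation and Catalan generating functions. They then prove tightness and identify the limits through martingale problems.

Li and Wang treat the larger class of limits that may jump from the boundary into the interior, by martingale problems in [4] and by pathwise constructions in [5]. We do not consider such jumps.

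### What is new

The main contribution is the proof in Section 2. The error in the generator at the origin is at most $\sigma_n(\delta_n+h)N(f)$, while the expected time spent there is $O(1/\sigma_n)$. The factors $\sigma_n$ cancel, whatever the sizes of $a_n$ and $b_n$, so the regimes need not be distinguished.

The resulting bound (2) is explicit and uniform in the starting point and in all boundary parameters. For the walk (1), it improves the rates of [1] in parts of three regimes. It also gives rates for $1<\beta\le2$ and in the killed case, where [1] gives none.

The tools are classical. Duhamel's formula is the usual route to Trotter–Kato estimates and is also used in [1]. The occupation time of the origin is central to [3, 4]. Controlling boundary terms by a test function with nonzero normal derivative is a standard device, both for diffusions with boundary conditions [6] and for their numerical approximation [7].

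To pass from semigroups to paths we use the same textbook fact as [1], in the following form.

**Lemma** (a special case of [8, Chapter 4, Theorem 2.11]). *Let $X$ be a conservative Feller process on a compact metric space $E$, with semigroup $P$. Let $Y_n$ be càdlàg strong Markov processes on subsets $E_n\subset E$, with semigroups $P_n$. Suppose that the starting points are deterministic, that $Y_n(0)\to X(0)$, and that*

$$
\sup_{t\le t_0}\,\sup_{E_n}|P_n(t)F-P(t)F|\to0\qquad\text{for all }F\in C(E),\ t_0<\infty.
$$

*Then $Y_n\Rightarrow X$ in $D_E[0,\infty)$.*

Its short proof is recalled in Appendix A.

## 2. Proof of the theorem

Write $\varepsilon_n=\delta_n+h$. Functions on $[0,\infty)$ are restricted to $G_n$ when necessary.

**Step 1: Taylor's formula.** Let $g\in D(L^2)$. Then $g\in C^4[0,\infty)$, with $g''=2Lg$ and $g''''=4L^2g$. Since $g'(y)=g(y+1)-g(y)-Lg(\xi)$ for some $\xi\in(y,y+1)$,

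$$
\|g'\|\le N(g).
\tag{3}
$$

Thus each coordinate of $Jg$ is at most $N(g)$ in absolute value, and

$$
|c^n\cdot Jg|\le\delta_nN(g).
$$

Indeed, $c^n\cdot Jg=(c^n-c)\cdot Jg$ if $c_1\neq1$, and in the killed case only the middle coordinate of $Jg$ can be nonzero.

At a lattice point $y>0$,

$$
|(L_n-L)g(y)|\le \frac{h^2}{24}\|g''''\|\le hN(g).
$$

At the origin, $(g(h)-g(0))/h=g'(0)+hLg(\xi)$ for some $\xi\in(0,h)$, so

$$
(L_n-L)g(0)=-\sigma_n\,c^n\cdot Jg+b_nh\,Lg(\xi).
$$

Together these give, on all of $G_n$,

$$
|(L_n-L)g|\le\varepsilon_nN(g)\,w_n,\qquad\text{where }\ w_n=1+(a_n+b_n)\mathbf 1_{\{0\}}.
\tag{4}
$$

**Step 2: the time spent at the origin.** Let $\varphi(y)=e^{-y}$. Since $h\le1$,

$$
L_n\varphi(0)=-a_n-b_n\frac{1-e^{-h}}h\le-\frac{a_n+b_n}2,
\qquad
L_n\varphi(y)=e^{-y}\,\frac{\cosh h-1}{h^2}\le1\quad(y>0).
$$

Hence $w_n\le3-2L_n\varphi$ on $G_n$. Apply the sub-Markov kernel $T_n(s)$ and integrate in $s$:

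$$
\int_0^tT_n(s)w_n\,ds\le3t+2\big(\varphi-T_n(t)\varphi\big)\le3t+2 .
\tag{5}
$$

**Step 3: Duhamel's formula.** Let $f\in D(L^2)$ and $g_s=T(t-s)f$. The semigroup $T$ is contractive and commutes with $L$, so $g_s\in D(L^2)$ and $N(g_s)\le N(f)$. Because $L_n$ is bounded, $s\mapsto T_n(s)g_s$ is continuously differentiable, with derivative $T_n(s)(L_n-L)g_s$. By (4) and (5), on $G_n$,

$$
|T_n(t)f-T(t)f|
=\Big|\int_0^tT_n(s)(L_n-L)g_s\,ds\Big|
\le(3t+2)\,\varepsilon_nN(f).
$$

By (3), both $f$ and $T(t)f$ are Lipschitz with constant $N(f)$. Replacing $X_n(t)$ by $Y_n(t)$, and replacing $T(t)f(x)$ by $T(t)f(u)$, therefore cost at most $hN(f)$ each. This proves (2). Summing over the $f_{k,j}$ gives the bound on $\mathbf d$, and (a) follows.

**Step 4: paths.** Suppose $\delta_n\to0$. Taking $u=Y_n(0)$ in (2) shows that the semigroups of $Y_n$ converge to that of $X$ on $D(L^2)$, uniformly in the starting point and on bounded time intervals. By density and contractivity, this convergence extends to $C_0(S)$. Adding constants, it extends to $C(S_\Delta)$. The Lemma with $E=S_\Delta$ gives (b). $\qquad\blacksquare$

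## 3. The statements of Erhard, Franco, Jara and Pimenta

**Corollary.** *Take $a_n,b_n$ as in (1), fix $u,t>0$, and let $X_n(0)=\lfloor un\rfloor/n$ and $X(0)=u$. In each row below, $Y_n\Rightarrow X$ in $D_{S_\Delta}[0,\infty)$, and $\mathbf d(\mu_n,\mu)$ is at most a constant times the rate in the fourth column.*

| Regime | Limit | $c$ proportional to | Rate | Rate in [1] |
|---|---|---|---|---|
| $\beta<1,\ \alpha=\beta+1,\ B>0$ | elastic | $(A,B,0)$ | $n^{\beta-1}$ | $n^{\beta-1}+n^{-\beta}$ if $\beta>0$; $n^{-1}$ if $\beta=0$ |
| $\beta<1,\ \alpha>\beta+1,\ B>0$ | reflected | $(0,B,0)$ | $n^{\beta-1}+n^{1+\beta-\alpha}$ | same |
| $\beta=1,\ \alpha=2$ | mixed | $(A,B,1)$ | $n^{-1}$ | same |
| $\beta=1,\ \alpha>2$ | sticky | $(0,B,1)$ | $n^{2-\alpha}+n^{-1}$ | same |
| $\beta>1,\ \alpha=2$ | exponential holding | $(A,0,1)$ | $n^{1-\beta}+n^{-1}$ | $n^{2-\beta}+n^{-1}$, for $\beta>2$ |
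| $\beta>1,\ \alpha>2$ | absorbed | $(0,0,1)$ | $n^{2-\alpha}+n^{1-\beta}+n^{-1}$ | $n^{2-\alpha}+n^{2-\beta}+n^{-1}$, for $\beta>2$ |
| $\beta>1$, shifted walk | killed | $(1,0,0)$ | $n^{1-\beta}+n^{-1}$ | none |
| $\alpha<\beta+1,\ A>0$, shifted walk | killed | $(1,0,0)$ | $n^{\alpha-\beta-1}+n^{-1}$ | none |

*Proof.* In the first six rows, $c^n=v_n/|v_n|_1$, where

$$
v_n=(An^{1+\beta-\alpha},\,B,\,n^{\beta-1})\ \text{ if }\beta<1,
\qquad
v_n=(An^{2-\alpha},\,Bn^{1-\beta},\,1)\ \text{ if }\beta\ge1 .
$$

The third column is $v=\lim v_n\ne0$, and the triangle inequality gives $\delta_n\le2|v_n-v|_1/|v|_1$. In the last two rows, use $\delta_n\le b_n$ and $\delta_n\le b_n/a_n$ respectively. In every row $\delta_n+1/n$ is at most a constant times the stated rate, so the Theorem applies. $\blacksquare$

Two points of comparison with [1] deserve mention.

- The positivity conditions in the table are implicit in [1], where $A=0$ and $B=0$ are identified with $\alpha=\infty$ and $\beta=\infty$. They cannot be dropped: a walk with $B=0$ does not reflect, and a walk with $A=0$ is never killed.
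- In the elastic case, $c_1$ and $c_2$ are interchanged in the statement of [1, Theorem 2.11]. This is a misprint. The proof there uses the boundary condition $Af(0)=Bf'(0)$, which agrees with the table and with [3].

## Appendix A. Proof of the Lemma

This is the standard argument; compare [9, Theorem 19.25].

Let $F_1,\dots,F_m\in C(E)$. By the hypothesis, contractivity and induction on $m$, the function

$$
P_n(t_1)\big(F_1\,P_n(t_2)(F_2\cdots P_n(t_m)F_m)\big)
$$

differs by $o(1)$, uniformly on $E_n$, from the same expression formed with $P$. The latter is continuous on $E$, so the finite-dimensional distributions converge.

Choose a sequence $(H_i)$ dense in the unit ball of $C(E)$, and metrize $E$ by $\rho(y,z)^2=\sum_i2^{-i}(H_i(y)-H_i(z))^2$. Since $E$ is compact, Aldous's criterion [9, Theorems 16.10 and 16.11] gives tightness provided that

$$
\rho\big(Y_n(\tau_n+\theta_n),Y_n(\tau_n)\big)\to0\quad\text{in probability}
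$$

for all uniformly bounded stopping times $\tau_n$ and all positive constants $\theta_n\to0$. For $H\in C(E)$, the strong Markov property gives

$$
\mathbb E\big[\big(H(Y_n(\tau_n+\theta_n))-H(Y_n(\tau_n))\big)^2\big]
\le\sup_{E_n}\big(P_n(\theta_n)(H^2)-2H\,P_n(\theta_n)H+H^2\big).
$$

The right side tends to $0$ by the hypothesis and the strong continuity of $P$. Summing over the $H_i$ with weights $2^{-i}$ verifies the criterion. $\blacksquare$

## Appendix B. The test functions of [1]

We check that $K<\infty$ for the particular functions $f_{k,j}\in D(L^2)$ with which [1] defines $\mathbf d$. There $f_k=x^ke^{-x^2}/m_k$, where $m_0=1$ and $m_k=(k/(2e))^{k/2}$.

For $k\ge5$, the choice is $f_{k,j}=f_k$. In the identity

$$
f_k'=k\,\frac{m_{k-1}}{m_k}f_{k-1}-2\,\frac{m_{k+1}}{m_k}f_{k+1}
$$

both coefficients are $O(\sqrt k)$. Iterating it gives $N(f_k)=O(k^2)$.

For $1\le k\le4$, $f_{k,j}$ is the convolution of a function bounded by $1$ with $j\psi(j\,\cdot)$. Finally, $f_{0,j}(x)=e^{-x^2}+p(x)\chi(jx)$. Here $\psi,\chi$ are fixed smooth functions of compact support and $p$ is a fixed polynomial. Each derivative costs a factor $O(j)$, so $N(f_{k,j})=O(j^4)$ for $k\le4$. Hence $K<\infty$.

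## Appendix C. The abstract results of [1]

Our proof bypasses the abstract Theorems 2.2 and 2.7 of [1]. For completeness we prove them too. The argument is that of [1], with the added observation that its differentiability hypothesis (H4) holds automatically.

Let $T,T_n$ be strongly continuous contraction semigroups on Banach spaces $\mathsf B,\mathsf B_n$, with generators $L,L_n$. Let $\pi_n:\mathsf B\to\mathsf B_n$ be bounded and linear. Hypotheses (H1)–(H3) of [1] provide linear maps $\Phi_n:D(L)\to D(L_n)$ and nonnegative sequences $r_i(n),s_i(n)\to0$ such that

$$
\begin{aligned}
\|\Phi_nf-\pi_nf\|&\le R_n(f):=r_1(n)\|f\|+r_2(n)\|Lf\|, && f\in D(L),\\
\|L_n\Phi_nf-\pi_nLf\|&\le Q_n(f):=s_1(n)\|f\|+s_2(n)\|Lf\|+s_3(n)\|L^2f\|, && f\in D(L^2).
\end{aligned}
$$

The first inequality makes $\Phi_n$ bounded for the graph norm of $L$. For $f\in D(L^2)$, the path $g_s=T(t-s)f$ is continuously differentiable in that norm. Thus $\Phi_ng_s$ has derivative $-\Phi_nLg_s$, which is (H4).

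It follows that $T_n(s)\Phi_ng_s$ has derivative $T_n(s)(L_n\Phi_n-\Phi_nL)g_s$, of norm at most $Q_n(f)+R_n(Lf)$. Apply the mean value inequality on $[0,t]$ and replace $\Phi_n$ by $\pi_n$ at both endpoints:

$$
\|T_n(t)\pi_nf-\pi_nT(t)f\|\le t\big(Q_n(f)+R_n(Lf)\big)+2R_n(f).
\tag{6}
$$

This gives [1, Theorem 2.2].

In [1, Theorem 2.7] the semigroups are Feller, $\mathsf B=C_0(S)$ for a locally compact separable metric space $(S,d)$, and $\pi_n$ is restriction to a subset of $S$. The starting points satisfy $x_n\to x$, and hypothesis (G4) gives $|T(t)f(x_n)-T(t)f(x)|\le M\|f\|\,d(x_n,x)$ with $M$ independent of $n$ and $f$. Adding this to (6) and summing over the $f_{k,j}$ yields

$$
\mathbf d(\mu_n,\mu)=O\big(\max\{d(x_n,x),r_1(n),r_2(n),s_1(n),s_2(n),s_3(n)\}\big).
$$

Convergence in $D_{S_\Delta}[0,\infty)$ follows from (6) as in Step 4. If no process is killed, it also holds in the subspace $D_S[0,\infty)$.
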